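\documentclass[aps,twocolumn,prd,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sbottom Coannihilation at 1 TeV for Both Signs of $\mu$ in the Supersymmetric Pati-Salam Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sbottom-neutralino coannihilation in the supersymmetric $SU(4)_C\times SU(2)_L\times SU(2)_R$ model with a universal sfermion mass. A recent scan found this mechanism only for $\mu<0$, with sbottom masses of $2.7$--$3.4$~TeV. We derive one-loop sum rules, valid for any Yukawa couplings, which identify the staus as the main obstacle to a light sbottom. We then construct solutions with a 1~TeV sbottom and the observed relic density for both signs of $\mu$, using one-loop running and the leading threshold corrections. The $\mu<0$ solution lies inside the previously scanned region. The $\mu>0$ solution has $m_0\simeq26$~TeV, $m_{H_d}\simeq3.5\,m_0$ and $M_2<0$. There a wino correction to the tau Yukawa coupling offsets the gluino correction to the bottom Yukawa coupling. It survives a $5\%$ shift of the bottom-to-tau ratio in either direction. Our estimates of the Higgs mass and of flavor observables lie within the bounds used in that scan.
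\end{abstract}

\maketitle

\section{Introduction}

Low-energy supersymmetry unifies the gauge couplings, stabilizes the weak scale and supplies a neutralino dark matter candidate. If the Minimal Supersymmetric Standard Model (MSSM) descends from the left-right symmetric Pati-Salam group~\cite{PS}, the gaugino masses at the unification scale $M_{\rm GUT}$ satisfy~\cite{GKS}
\begin{equation}
M_1=\tfrac35M_2+\tfrac25M_3 .
\end{equation}
Several superpartners can then be the next-to-lightest supersymmetric particle (NLSP) and coannihilate with a bino.

Among them the sbottom is the hardest to obtain. Earlier realizations split the sfermion masses at $M_{\rm GUT}$, as in $SU(5)$~\cite{Profumo,GRS}, in the Pati-Salam model with a left-right asymmetry~\cite{Gomez} and in generalized minimal supergravity~\cite{Khan}. In the Pati-Salam model with a universal sfermion mass, solutions with $\mu<0$ were reported with $b$--$\tau$ Yukawa unification~\cite{Ahmed} and, by Muhammad \emph{et al.}~\cite{source}, without it. The latter scan covers both signs of the Higgsino mass parameter $\mu$. It finds $2.7\lesssim m_{\tilde b_1}/{\rm TeV}\lesssim3.4$ for $\mu<0$ and no sbottom NLSP for $\mu>0$.

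The muon anomalous magnetic moment no longer selects a sign of $\mu$~\cite{gm2}, so it is natural to ask whether a sbottom NLSP does. A random scan cannot settle this, because the sbottom mass is a small difference of large terms.

In this work we solve the renormalization group equations (RGEs) with the sbottom mass as an input. We obtain necessary conditions for a sbottom NLSP and construct coannihilation solutions with $m_{\tilde b_1}\simeq1$~TeV for both signs of $\mu$. To our knowledge, the $\mu>0$ solution is the first in this model. The sum rules are exact at one loop, and the existence results hold in the approximation defined in Sec.~\ref{sec:model}. No spectrum generator was used, and the tables can be checked with a calculator.

\section{Model Parameters, Solution Strategy, and Experimental Constraints}
\label{sec:model}

The parameters are those of Ref.~\cite{source},
\begin{equation}
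m_0,\ m_{H_u},\ m_{H_d},\ A_0,\ M_2,\ M_3,\ \tan\beta,\ {\rm sign}(\mu),
\end{equation}
with $M_3>0$. We write $h_{u,d}=m^2_{H_{u,d}}\ge0$ for the Higgs soft masses squared at $M_{\rm GUT}$. That scan covers $m_0,m_{H_u},m_{H_d}\le20$~TeV, $|M_2|\le10$~TeV, $M_3\le5$~TeV, $|A_0|\le3m_0$ and $30\le\tan\beta\le55$.

We run at one loop down to $Q=10$~TeV, with $\ln(M_{\rm GUT}/Q)=28$ and $\alpha_U^{-1}=84/\pi\simeq26.7$. The logarithmic variable $s$ goes from $0$ at $M_{\rm GUT}$ to $1$ at $Q$. Gauge couplings $g_a^2$ and gaugino masses scale as
\begin{equation}
z_a=(1+b_as/6)^{-1},\qquad b=(\tfrac{33}{5},1,-3).
\end{equation}
Thus $z(1)=(\frac{10}{21},\frac67,2)$, and at $Q$ we have $g'^2=0.1343$, $g^2=0.4028$ and $g_3^2=0.940$. The gaugino contributions to the scalar masses are
\begin{gather}
G_1=\tfrac2{11}(1-z_1^2)M_1^2,\qquad G_2=\tfrac32(1-z_2^2)M_2^2,\nonumber\\
G_3=\tfrac89(z_3^2-1)M_3^2 .
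\end{gather}

Let $Y_i=28y_i^2/8\pi^2$ for $i=t,b,\tau$, and let $I_i(s)$, with $I_i(0)=0$, be the Yukawa contributions to the scalar masses. The standard RGEs~\cite{MV} become
\begin{align}
\frac{Y_i(s)}{Y_i(1)}&=\prod_a\Big[\frac{z_a(1)}{z_a(s)}\Big]^{c_{ia}/b_a}\exp\sum_jK_{ij}\!\int_s^1\!Y_j ,\label{Y}\\
A_i'&=-\tfrac16\sum_ac_{ia}z_a^2M_a-\sum_jK_{ij}Y_jA_j,\label{A}\\
I_i'&=Y_i\Big[\Sigma_i+\Gamma_i+A_i^2-\sum_jK_{ij}I_j\Big],\label{I}
\end{align}
where
\begin{equation}
c=\begin{pmatrix}\frac{13}{15}&3&\frac{16}3\\[2pt] \frac7{15}&3&\frac{16}3\\[2pt] \frac95&3&0\end{pmatrix},\qquad
K=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}.
\end{equation}
The sources are $\Sigma_t=2m_0^2+h_u$, $\Sigma_b=\Sigma_\tau=2m_0^2+h_d$, and
\begin{gather}
\Gamma_t=2G_3+2G_2+\tfrac{13}{18}G_1,\qquad \Gamma_b=\Gamma_t-\tfrac13G_1,\nonumber\\
\Gamma_\tau=2G_2+\tfrac32G_1 .
\end{gather}
The hypercharge trace enters through $S=[1-z_1(1)](h_d-h_u)/11=(h_d-h_u)/21$. At $Q$ the third-generation and Higgs soft masses are
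\begin{align}
m_Q^2&=m_0^2+G_3+G_2+\tfrac1{36}G_1+\tfrac16S-I_t-I_b,\nonumber\\
m_U^2&=m_0^2+G_3+\tfrac49G_1-\tfrac23S-2I_t,\nonumber\\
m_D^2&=m_0^2+G_3+\tfrac19G_1+\tfrac13S-2I_b,\nonumber\\
m_L^2&=m_0^2+G_2+\tfrac14G_1-\tfrac12S-I_\tau,\nonumber\\
m_E^2&=m_0^2+G_1+S-2I_\tau,\nonumber\\
m_2^2&=h_u+G_2+\tfrac14G_1+\tfrac12S-3I_t,\nonumber\\
m_1^2&=h_d+G_2+\tfrac14G_1-\tfrac12S-3I_b-I_\tau .\label{masses}
\end{align}
At large $\tan\beta$, electroweak symmetry breaking gives $\mu^2=-m_2^2$ and $m_A^2=m_1^2+\mu^2$. The terms dropped here, of order $M_Z^2$ and $m_A^2/\tan^2\beta$, would change $h_u$ by at most $3\%$ in our solutions.

We include two kinds of threshold correction. First, $m_A$ can be far above $Q$. The heavy doublet then corrects the scalar masses through its $F$-term and hypercharge $D$-term quartic couplings. In the first six lines of Eq.~\eqref{masses} this amounts to replacing $I_{b,\tau}$ and $S$ by
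\begin{gather}
\bar I_{b,\tau}=I_{b,\tau}-y_{b,\tau}^2T,\qquad \bar S=S-g'^2T,\nonumber\\
T=\frac{m_A^2}{16\pi^2}\Big(\ln\frac{m_A^2}{Q^2}-1\Big).\label{T}
\end{gather}

Second, the Yukawa couplings receive $\tan\beta$-enhanced corrections~\cite{HRS,PBMZ,Nierste},
\begin{equation}
y_f(\cot\beta+\epsilon_f)=\hat y_f,\qquad f=b,\tau .\label{match}
\end{equation}
Here $\hat y_f$ is the Standard Model (SM) coupling at $Q$, up to terms not enhanced by $\tan\beta$. Define
\begin{equation}
F_{xyz}=\frac{ab\ln\frac ab+bc\ln\frac bc+ca\ln\frac ca}{(a-b)(b-c)(a-c)},
\end{equation}
where $a,b,c$ are the squared masses of $x,y,z$. Then
\begin{align}
\frac{16\pi^2\epsilon_b}{\mu}={}&\tfrac83g_3^2m_{\tilde g}F_{\tilde gQD}+y_t^2A_tF_{\mu QU}-\tfrac32g^2m_{\tilde W}F_{\tilde W\mu Q}\nonumber\\
&-g'^2m_{\tilde B}\big(\tfrac19F_{\tilde BQD}+\tfrac16F_{\tilde B\mu Q}+\tfrac13F_{\tilde B\mu D}\big),\nonumber\\
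\frac{16\pi^2\epsilon_\tau}{\mu}={}&-\tfrac32g^2m_{\tilde W}F_{\tilde W\mu L}\nonumber\\
&+g'^2m_{\tilde B}\big(F_{\tilde BLE}+\tfrac12F_{\tilde B\mu L}-F_{\tilde B\mu E}\big),\label{eps}
\end{align}
with signed masses $m_{\tilde B}=z_1(1)M_1$ and $m_{\tilde W}=z_2(1)M_2$. The $\tau$ condition in Eq.~\eqref{match} fixes $\tan\beta$. The $b$ condition then reads
\begin{equation}
\frac{\hat y_b}{\hat y_\tau}=\xi\equiv\frac{y_b}{y_\tau}\Big[1+\frac{y_\tau}{\hat y_\tau}(\epsilon_b-\epsilon_\tau)\Big].\label{xi}
\end{equation}

At $M_Z$ the SM couplings are $y_b=0.01630(9)$, $y_\tau=0.009938$, $y_t=0.967$ and $g_3=1.212$~\cite{AHS}. SM running to $Q$ changes $\ln(y_b/y_\tau)$ by $-0.271$ (one-loop QCD), $-0.027$ (two-loop QCD), $-0.033$ (top) and $+0.013$ (hypercharge). This gives
\begin{equation}
\hat y_b/\hat y_\tau=1.19\pm0.01,\label{data}
\end{equation}
with $\hat y_\tau=0.0102$ and $y_t\simeq0.78$. The non-enhanced corrections to this ratio are examined in Sec.~\ref{sec:results}.

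Our strategy is to fix the running Yukawa couplings at $Q$. Equation~\eqref{I} is then linear, and
\begin{equation}
I_i=p_i\Sigma_t+q_i\Sigma_b+v_i .\label{pqv}
\end{equation}
The functions $p$, $q$ and $v$ solve Eq.~\eqref{I} with $\Sigma_i+\Gamma_i+A_i^2$ replaced by $(1,0,0)$, $(0,1,1)$ and $\Gamma_i+A_i^2$, respectively. (See Ref.~\cite{KM} for iterative solutions of this kind.) We solve for the boundary values that give a chosen sbottom mass and $\mu$, and then vary $\mu$ until Eq.~\eqref{xi} holds.

We compare with the constraints of Ref.~\cite{source}. These are $122\le m_h/{\rm GeV}\le128$, $m_{\tilde g}\ge2.3$~TeV, $m_{\tilde q}\ge2$~TeV, the bounds on $B_s\to\mu^+\mu^-$, $b\to s\gamma$ and $B_u\to\tau\nu_\tau$, and $0.114\le\Omega h^2\le0.126$.

\section{Analytical Results and Discussions}
\label{sec:results}

We begin with necessary conditions, in the spirit of the sum rules of Ref.~\cite{MR}. Substitution of Eq.~\eqref{masses} verifies the three identities
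\begin{align}
&39(m_Q^2-m_U^2)+35(m_Q^2-m_D^2)\nonumber\\
&\quad=74G_2-\tfrac{115}6G_1+\tfrac43(m_1^2-m_2^2+I_\tau),\label{sr1}\\
&54I_b-38I_\tau=17(m_E^2-m_D^2)+4(m_L^2-m_D^2)\nonumber\\
&\quad+6(m_U^2-m_D^2)+4(h_u-m_2^2)+21G_3-\tfrac{50}3G_1,\label{sr2}\\
&18I_b-14I_\tau=5(m_E^2-m_D^2)+4(m_L^2-m_D^2)\nonumber\\
&\quad+9G_3-4G_2-5G_1 .\label{sr3}
\end{align}
They hold for any Yukawa couplings and any $A_0$. The last two also hold with the replacements~\eqref{T}.

Suppose the running bino mass is below the wino and gluino masses, so that $|M_2|\ge\frac59|M_1|$ and $|M_1|\le4.2M_3$. At $Q$ we have $G_1=\frac{62}{441}M_1^2$, $G_2=\frac{39}{98}M_2^2$ and $G_3=\frac83M_3^2$. Hence
\begin{equation}
74G_2>\tfrac{115}6G_1,\qquad 21G_3>\tfrac{50}3G_1 .
\end{equation}
Electroweak breaking with $\tan\beta>1$ requires $m_1^2>m_2^2$. If the staus are no heavier than the selectrons ($I_\tau\ge0$), the right side of Eq.~\eqref{sr1} is positive, and $m_Q$ cannot be the smallest of $m_Q,m_U,m_D$. Up to left-right mixing, an NLSP sbottom is therefore right-handed.

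For such a sbottom, with $m_2^2\le0\le h_u$, the right side of Eq.~\eqref{sr2} is positive. Since $2I_b$ and $2I_\tau$ are the splittings between the first and third generations,
\begin{equation}
m_{\tilde d_R}^2-m_{\tilde b_R}^2>\tfrac{19}{27}\big(m_{\tilde e_R}^2-m_{\tilde\tau_R}^2\big).\label{bound}
\end{equation}
When the gaugino masses are negligible, Eq.~\eqref{sr3} sharpens this to $I_\tau/I_b\le9/7$.

These bounds show how the sign of $\mu$ enters. For $\mu>0$ the gluino loop makes $\epsilon_b$ positive, which lowers $y_b$ and raises $I_\tau/I_b$. Once the bound is exceeded, the sbottom cannot be the lightest sfermion. Equation~\eqref{eps} suggests a remedy: a heavy $m_Q$ suppresses $\epsilon_b$, while $M_2<0$ and a light left-handed stau make $\epsilon_\tau$ positive.

\begin{table*}[t]
\caption{Solutions of Eqs.~\eqref{Y}--\eqref{I} for the gaugino masses~\eqref{gauginos}. $A_i$ is in TeV and $v_i$ in TeV$^2$.}
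\label{tab:rge}
\begin{ruledtabular}
\begin{tabular}{l|rrrrr|rrrrr}
&\multicolumn{5}{c|}{Set A: $(y_t,y_b,y_\tau)=(0.78,0.525,0.45)$, $A_0=0$}&\multicolumn{5}{c}{Set B: $(0.78,0.62,0.39)$, $A_0=-12$ TeV}\\
$s$&0&1/4&1/2&3/4&1&0&1/4&1/2&3/4&1\\ \hline
$10^2Y_t$&9.104&11.452&14.188&17.453&21.575&9.518&11.840&14.499&17.635&21.575\\
$10^2Y_b$&2.946&3.918&5.231&7.067&9.774&4.794&6.198&7.992&10.354&13.632\\
$10^2Y_\tau$&5.705&6.324&6.790&7.085&7.181&4.372&4.839&5.179&5.371&5.394\\ \hline
$10^2p_t$&0&2.375&4.870&7.358&9.720&0&2.461&5.004&7.500&9.841\\
$10^2p_b$&0&$-0.010$&$-0.050$&$-0.136$&$-0.289$&0&$-0.017$&$-0.079$&$-0.204$&$-0.410$\\
$10^2p_\tau$&0&0.000&0.001&0.006&0.016&0&0.000&0.002&0.007&0.018\\ \hline
$10^2q_t$&0&$-0.010$&$-0.048$&$-0.125$&$-0.257$&0&$-0.017$&$-0.076$&$-0.193$&$-0.378$\\
$10^2q_b$&0&0.824&1.844&3.087&4.589&0&1.305&2.820&4.534&6.422\\
$10^2q_\tau$&0&1.444&2.879&4.241&5.475&0&1.106&2.200&3.233&4.161\\ \hline
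$A_t$&0&0.28&0.37&0.27&$-0.06$&$-12$&$-9.81$&$-7.76$&$-5.96$&$-4.53$\\
$A_b$&0&0.26&0.36&0.26&$-0.09$&$-12$&$-10.39$&$-8.83$&$-7.38$&$-6.14$\\
$A_\tau$&0&0.60&1.07&1.45&1.77&$-12$&$-10.40$&$-8.87$&$-7.41$&$-6.01$\\ \hline
$v_t$&0&0.06&0.27&0.63&1.17&0&2.94&4.83&5.73&5.93\\
$v_b$&0&0.02&0.10&0.25&0.52&0&1.64&3.02&4.09&4.84\\
$v_\tau$&0&0.04&0.15&0.33&0.56&0&1.41&2.47&3.19&3.61\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We now construct the solutions, with masses in TeV. For both signs of $\mu$ we take
\begin{equation}
M_3=1,\qquad M_2=-\tfrac{25}6,\qquad M_1=-2.1 .\label{gauginos}
\end{equation}
Then $m_{\tilde B}=-1$, $m_{\tilde W}=-3.571$ and $(G_1,G_2,G_3)=(0.620,6.909,2.667)$. In Eq.~\eqref{eps} we use $m_{\tilde g}=2.5$, close to the pole mass. This is less favorable to $\mu>0$ than the running mass $2$.

Table~\ref{tab:rge} solves the RGEs for two sets of Yukawa couplings. We obtained it by iteration, replacing each integrand by the quartic polynomial through the five nodes. It can be checked by substituting the entries once into the integrated equations. The quadrature error is below $10^{-3}$. For example, the gauge factor in Eq.~\eqref{Y} for $i=t$ integrates to $0.4388$ with five nodes and to $0.4387$ with nine.

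Consider first $\mu>0$, for which we use Set A. Equation~\eqref{pqv} gives
\begin{align}
I_t&=0.18926m_0^2+0.09720h_u-0.00257h_d+1.17,\nonumber\\
I_b&=0.08600m_0^2-0.00289h_u+0.04589h_d+0.52,\nonumber\\
I_\tau&=0.10982m_0^2+0.00016h_u+0.05475h_d+0.56 .\label{setA}
\end{align}
We insert these into Eqs.~\eqref{masses} and \eqref{T} and impose
\begin{equation}
m_D^2=1.06,\qquad m_2^2=-\mu^2,\qquad m_L^2=2 .\label{cond}
\end{equation}
The equations are linear apart from the logarithm in $T$. The first two determine $h_d$ and $h_u$, because
\begin{equation}
\frac{\partial(m_D^2,m_2^2)}{\partial(h_d,h_u)}\simeq\begin{pmatrix}-0.065&-0.010\\0.030&0.68\end{pmatrix}
\end{equation}
is nonsingular. With $h_d$ and $h_u$ eliminated, $\partial m_L^2/\partial m_0^2\simeq-0.02$ and $\partial m_L^2/\partial\mu^2\simeq-0.06$. The third condition therefore fixes $m_0$ as a continuous function of $\mu$.

The resulting family for $2\le\mu\le6$ runs from Point~1 to Point~2 of Table~\ref{tab:points}. Along it $h_u>0$, $m_E>6.7$, $m_U>13$ and $m_Q>14$. The bino is the lightest superpartner and $\tilde b_R$ is the NLSP. The sbottom and stau mixing angles are at most about $0.01$.

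It remains to reproduce the bottom mass. At $\mu=2$ the wino loop dominates and $\epsilon_\tau>\epsilon_b$, while at $\mu=6$ the gluino loop dominates. Equations~\eqref{eps} and \eqref{xi} give
\begin{equation}
\xi(\mu=2)=1.128,\qquad \xi(\mu=6)=1.253 .\label{rangeA}
\end{equation}
By continuity, every value of $\hat y_b/\hat y_\tau$ in this interval is attained. The measured value~\eqref{data} lies in the middle, so a solution with $\mu>0$ exists. It has $\mu\simeq4$~TeV and $\tan\beta\simeq50$.

For $\mu<0$ we use Set B with $m_0=8$, so that
\begin{align}
I_t&=18.04+0.09841h_u-0.00378h_d,\nonumber\\
I_b&=12.54-0.00410h_u+0.06422h_d,\nonumber\\
I_\tau&=8.96+0.00018h_u+0.04161h_d .\label{setB}
\end{align}
Only the first two conditions of Eq.~\eqref{cond} are needed. They give a family running from Point~3 to Point~4, in which all other sfermions are heavier than $3.7$~TeV. Now
\begin{equation}
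\xi(\mu=-2)=1.305,\qquad \xi(\mu=-4)=1.017 ,\label{rangeB}
\end{equation}
so Eq.~\eqref{data} is met near $\mu=-3$~TeV, with $\tan\beta\simeq37$. All parameters of this family lie in the region scanned in Ref.~\cite{source}. It is easy to miss: since $\partial m_D^2/\partial h_d\simeq-0.11$, a $10\%$ window in $m_D$ is a $0.3\%$ window in $m_{H_d}$.

Next we show that the relic density can be fitted at the same time. Let $m=1$~TeV be the bino mass, $\delta=m_{\tilde b_1}/m-1$ and $x=m/T_\gamma$, with $T_\gamma$ the temperature. The bino-sbottom-bottom gauge coupling keeps the two species in chemical equilibrium. The channel $\tilde b\tilde b^*\to gg$ alone gives~\cite{GS,dSGS}
\begin{equation}
\langle\sigma v\rangle_{\rm eff}=\frac{7\pi\alpha_s^2}{27m^2}\Big(\frac{3w}{1+3w}\Big)^2,\quad w=(1+\delta)^{3/2}e^{-x\delta}.
\end{equation}
At $\delta=0$, with $\alpha_s(2m)=0.083$, this is $3.2\times10^{-9}$~GeV$^{-2}$. For $x_f=26$ and $g_*=90$,
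\begin{equation}
\Omega h^2\simeq\frac{1.07\times10^9\,x_f\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\langle\sigma v\rangle_{\rm eff}}\simeq0.08 .
\end{equation}
Other channels, the Sommerfeld effect and bound states lower this further; with the last two, a scalar color triplet allows bino masses up to about $2.5$~TeV~\cite{LL}. At $\delta=0.2$ we have $w\simeq0.01$ at freeze-out. Coannihilation is then ineffective, the bino annihilates weakly, and $\Omega h^2>1$.

Varying $\delta$ from $0$ to $0.2$ moves the endpoints in Eq.~\eqref{rangeA} by about $0.01$ at most, and those in Eq.~\eqref{rangeB} by about $0.03$. On the rectangle in the $(\mu,\delta)$ plane, $\xi-1.19$ thus has opposite signs on one pair of opposite sides, and $\Omega h^2-0.12$ on the other. By the Poincar\'e-Miranda theorem the two functions have a common zero. This gives sbottom coannihilation with the observed relic density for each sign of $\mu$.

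We now estimate the omitted corrections, which matter most for $\mu>0$. The largest non-enhanced logarithms in $\hat y_b/\hat y_\tau$ follow from the steps in the beta functions at the superpartner and heavy Higgs masses:
\begin{align}
\Delta\ln\frac{\hat y_b}{\hat y_\tau}\simeq\frac1{16\pi^2}\Big[&\tfrac43g_3^2\ln\frac{Q^2}{m_{\tilde g}m_Q}-2y_t^2\ln\frac{m_A}Q\nonumber\\
&+\tfrac94g^2\ln\frac{m_Q}{\max(m_L,|m_{\tilde W}|,|\mu|)}\Big].
\end{align}
For Set A the three terms are $+0.8\%$, $-1.6\%$ and $+0.7\%$. The remaining one-loop terms, including the conversion to $\overline{\rm DR}$, are each below $1\%$. We therefore assign $2\%$ to Eq.~\eqref{data}, against the $\pm5\%$ allowed by Eq.~\eqref{rangeA}. For Set B the three terms sum to $+1.2\%$ and the gluino loop proportional to $A_b$ gives about $-2\%$. Both are well inside Eq.~\eqref{rangeB}.

The running can be checked against the two-loop results of Ref.~\cite{AHS}. For a 10~TeV spectrum without thresholds, they find $y_\tau/y_b=1.33$--$1.35$ at $M_{\rm GUT}$ for $\tan\beta=30$--$50$. Set A gives $1.39$, or about $1.37$ after rescaling to the same low-energy ratio. Our running thus slightly overstates $y_\tau/y_b$, which works against the sbottom.

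Corrections to $m_D^2$, $m_2^2$ and $m_L^2$ are absorbed by readjusting $h_d$, $h_u$ and $y_b$ at fixed $y_b/y_\tau$. What cannot be absorbed is fixed by Eq.~\eqref{sr3}. Set A has $\bar I_\tau/\bar I_b=1.25$, which is $3\%$ below the value at which $m_E=m_D$. Because this ratio is close to $9/7$, shifts $\Delta_{D,L,E}$ of the squared masses change $m_E^2$ after readjustment by
\begin{equation}
\Delta m_E^2\simeq\Delta_E+\tfrac45\Delta_L-\tfrac95\Delta_D .
\end{equation}
Shifts proportional to hypercharge cancel here. The leading two-loop terms come from the heavy scalars~\cite{MV},
\begin{equation}
\Delta_i\simeq-\frac{4\cdot28\,g_U^4}{(16\pi^2)^2}\sum_aC_a^i\,z_a(1)\,\mathcal T_a ,
\end{equation}
where $C_a^i$ are the Casimirs and $\mathcal T_a=\sigma_a/g_a^2$ are the scalar-mass traces of Ref.~\cite{MV}. Averaged over the running, $\mathcal T_{1,2,3}\simeq(17,21,10)\,m_0^2$. This gives $(\Delta_D,\Delta_L,\Delta_E)\simeq-(0.027,0.015,0.005)\,m_0^2$ and $\Delta m_E^2\simeq+0.03\,m_0^2$. These terms enlarge the margin $m_E^2\simeq0.07\,m_0^2$.

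Turning to the other constraints, the first-generation squarks are heavier than $7$~TeV. For $M_3=1$~TeV the gluino pole mass is $2.4$--$2.6$~TeV, as the benchmark points of Ref.~\cite{source} with similar $M_3$ confirm. Searches for compressed sbottoms reach about $0.66$~TeV~\cite{ATLAS}, so our sbottom is allowed. It is much closer to the LHC reach than one at $2.8$~TeV.

We estimate the Higgs mass from the spectra published in Ref.~\cite{source}. Set A has nearly unmixed stops at $14$--$16$~TeV, like Points 2 and 6 of their Table~I, where $m_h=125.5$~GeV. Allowing for our lighter electroweakinos, we expect $125$--$127$~GeV. Set B has stops near $4$~TeV and $|A_t|=4.5$~TeV. It resembles Point~3 of their Table~II ($125.6$~GeV) with somewhat less mixing, and we expect $123$--$125$~GeV.

Flavor effects decouple. The chargino amplitude for $b\to s\gamma$ is a small loop function times $m_t^2|\mu A_t|\tan\beta/(m_Q^2m_U^2)\lesssim0.03$. The Higgs-mediated amplitudes for $B_s\to\mu^+\mu^-$ and $B_u\to\tau\nu_\tau$ are below a percent of the SM ones for $m_A\ge15$~TeV.

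For direct detection, Higgs exchange gives~\cite{Cheung}
\begin{gather}
\sigma_{\rm SI}\simeq8\times10^{-45}\,{\rm cm}^2\,(c_h/0.1)^2,\nonumber\\
c_h=g'M_Z\sin\theta_W\,\frac{m_{\tilde B}+\mu\sin2\beta}{\mu^2-m_{\tilde B}^2}.
\end{gather}
This is $6\times10^{-49}$~cm$^2$ at $\mu=4$~TeV and $4\times10^{-48}$~cm$^2$ at $\mu=-3$~TeV. Both are below the LZ limit of about $3\times10^{-47}$~cm$^2$ at 1~TeV~\cite{LZ}. Sbottom exchange adds a contribution that grows rapidly as $\delta$ decreases~\cite{sbottomDD}. Evaluating it requires the precise value of $\delta$, which we have not computed.

\begin{table}[t]
\caption{Endpoints of the two families. Masses are in TeV, and $m_0^2$, $h_{u,d}$, $T$, $\bar S$, $I_t$ and $\bar I_{b,\tau}$ in TeV$^2$. The rounded inputs reproduce $m_D^2$ and $m_L^2$ to about $0.05$~TeV$^2$.}
\label{tab:points}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
&Point 1&Point 2&Point 3&Point 4\\
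Set&A&A&B&B\\ \hline
$\mu$&2&6&$-2$&$-4$\\
$m_0^2$&751&660&64&64\\
$h_u$&206&134&44.8&27.1\\
$h_d$&9113&7985&356.1&357.8\\ \hline
$T$&140.8&119.2&$-0.24$&$-0.17$\\
$\bar S$&405.2&357.9&14.86&15.77\\
$I_t$&139.9&118.6&21.11&19.36\\
$\bar I_b$&443.9&390.5&35.31&35.47\\
$\bar I_\tau$&553.5&486.1&23.82&23.88\\ \hline
$m_{\tilde\chi_1^0}$&1.00&1.00&1.00&1.00\\
$m_D$ ($\tilde b_1$)&1.03&1.03&1.03&1.03\\
$m_L$&1.41&1.41&6.31&6.27\\
$m_E$&7.06&6.80&5.64&5.71\\
$m_U$&14.3&13.7&3.85&4.21\\
$m_Q$&15.6&14.8&4.43&4.63\\
$m_A$&83.0&77.9&15.2&15.6\\ \hline
$10^3\epsilon_b$, gluino&1.11&3.59&$-5.62$&$-10.74$\\
$10^3\epsilon_b$, total&1.57&4.37&$-5.57$&$-10.70$\\
$10^3\epsilon_\tau$, wino&2.53&3.05&$-0.87$&$-1.29$\\
$10^3\epsilon_\tau$, total&2.32&2.70&$-0.89$&$-1.27$\\
$\tan\beta$&49.2&50.1&37.0&36.5\\
$\xi$&1.128&1.253&1.305&1.017\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:points} collects the benchmark points. \textbf{Points 1} and \textbf{2} bracket the $\mu>0$ solution. They have $m_0=26$--$27$~TeV and $m_{H_d}=89$--$95$~TeV, outside the region scanned in Ref.~\cite{source}, so they do not conflict with its null result. \textbf{Points 3} and \textbf{4} bracket the $\mu<0$ solution, with $m_0=8$~TeV and $m_{H_d}=18.9$~TeV. Because of the cancellation in $m_D^2$, these inputs would have to be readjusted in a two-loop spectrum code.

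\section{Conclusion}

In the supersymmetric Pati-Salam model with a universal sfermion mass, a sbottom NLSP accompanying a bino must be right-handed and must satisfy Eq.~\eqref{bound}, under the conditions stated above. These requirements can be met for either sign of $\mu$. With one-loop running and the leading thresholds, we have constructed coannihilation solutions with the observed relic density and $m_{\tilde b_1}\simeq1$~TeV, compared with the $2.7$--$3.4$~TeV found for $\mu<0$ alone in Ref.~\cite{source}. The $\mu>0$ solution has a light left-handed stau, a gluino near $2.5$~TeV and very heavy additional Higgs bosons.

The two-loop effects, the Higgs mass and the flavor observables were estimated rather than computed in full. We have not examined vacuum stability, and we leave open whether $\mu>0$ solutions also exist with $m_{H_d}\le20$~TeV.

\end{document}
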